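\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Three fibrations and a vector field]{Neighborhoods of rational curves,
three fibrations and a vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Falla Luza and Loray: if a
rational curve of self-intersection $+1$ in a complex surface has three
transverse fibrations, then its neighborhood is that of a line in $\Pp^2$.
Two of the fibrations determine a meromorphic vector field whose square
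annihilates a first integral of the third one. The theorem follows by
restricting this identity to two leaves.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A line $L\subset\Pp^2$ has many transverse fibrations, since one can project
onto $L$ from any point outside it. Now replace $(\Pp^2,L)$ by an arbitrary
\textbf{$(+1)$-neighborhood}, that is, by a germ $(S,C)$ of smooth complex surface
along a curve $C\simeq\Pp^1$ with $C\cdot C=1$. Such germs depend on infinitely
many parameters (see Hurtubise and Kamran \cite{HK} and Mishustin
\cite{Mishustin}), and only those isomorphic to $(\Pp^2,L)$ are called
\textbf{linearizable}. Falla Luza and Loray discovered that {\it three transverse
fibrations are enough to force linearizability}, while two are not.
This is the main result of \cite{FL}, announced in \cite{CRAS}, and it is
stated below as Theorem \ref{thm:main}. Through the correspondences of LeBrun
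\cite{LeBrun} and Kry\'nski \cite{Krynski}, it says that the geodesics of a
non linearizable projective structure on $(\CC^2,0)$ can be arranged into a pencil of
foliations in at most two ways. In this form it is applied in \cite{FL} to the
sixth Painlev\'e equation.

We know of two earlier proofs. The one in \cite{FL} starts from Mishustin's
normal form and from the action of a $4$-dimensional group on normal forms. It
goes through several cases, using elimination and Gr\"obner bases on the
coefficients up to order $7$, followed by inductions on the remaining coefficients.
The one by Falla Luza and Sad \cite{FS} is geometric, and shows that two of the
three fibrations have a common leaf. There, $C$ is first deformed so as to put the
tangency curves of the fibrations in general position, and pairs of fibrations are
reduced to a local normal form. Two auxiliary singular foliations are then
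constructed, and a local count of their tangencies is shown to contradict an
index formula. The count is done separately for disjoint and for intersecting
tangency curves.

We follow \cite{FS} in looking for a common leaf. That such a leaf implies
linearizability is known from \cite{FS,FL}, and is proved again in section
\ref{sec:common}. The new part is the way the leaf is found. Let
$f_1,f_2,f_3:S\to\Pp^1$ define the fibrations and agree on $C$, with their pole
on $C$ placed at a point where the first two fibrations are tangent. In section
\ref{sec:field}, we observe that the meromorphic vector field $v$ given by
$v(f_1)=v(f_2)=1$ satisfies
$$v(v(f_3))=0.$$
If the polar leaves of $f_1,f_2,f_3$ are distinct, then $v(f_3)$ takes nonzero
constant values $\alpha_1,\alpha_2$ on the first two of them. In section
\ref{sec:proof}, a glance at the equations of the three leaves gives both
$1/\alpha_1+1/\alpha_2=1$ and $\alpha_1=\alpha_2=1$, which is absurd.

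The argument is the same for all configurations of the tangency curves, and
needs no normal form, deformation theory or index formula. It does borrow from
\cite{Mishustin} the idea of blowing up a point of $C$ to obtain a product
neighborhood. In general the product structure is provided by Savel'ev's theorem
\cite{Savelev}, but here it can be read off from $f_1$ and $f_2$, so that no
result of the papers quoted above is used in the proof.

\section{Neighborhoods with three transverse fibrations}

By a \textbf{transverse fibration} on $(S,C)$ we mean a germ along $C$ of regular
holomorphic foliation which is everywhere transverse to $C$. Sliding along the
leaves gives a holomorphic retraction $H:S\to C$, and the germs of the foliation
and of the retraction determine each other. The representative $S$ is always
taken connected, and is shrunk when needed.

\begin{thm}[\cite{CRAS,FL,FS}]\label{thm:main}
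A $(+1)$-neighborhood $(S,C)$ with three distinct transverse fibrations
$\HH_1,\HH_2,\HH_3$ is isomorphic to $(\Pp^2,L)$, where $L$ is a line.
\end{thm}

Besides the identity principle, we use two standard facts.
\begin{itemize}
\item[(A)] The divisor of a nonzero meromorphic function has intersection number
$0$ with any smooth compact curve. An effective divisor not containing the curve
has intersection number $\ge0$ with it, with equality only if they are disjoint.
\item[(B)] A holomorphic map which is injective on a compact set, and is a local
biholomorphism at each point of this set, embeds a neighborhood of it.
\end{itemize}

\subsection{A point of tangency}

Let $H_1,H_2,H_3:S\to C$ be the retractions. The difference
$dH_1-dH_2:T_S|_C\to T_C$ is zero on $T_C$, so it is a section of
$\mathrm{Hom}(N_C,T_C)\simeq\OO_{\Pp^1}(1)$. Hence it vanishes at some point
$p\in C$, which we fix. Choose an isomorphism $x:C\to\Pp^1$ with $x(p)=\infty$,
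and set
$$f_i=x\circ H_i:S\to\Pp^1,\qquad \Gamma_i=\{f_i=\infty\},\qquad i=1,2,3.$$
The $f_i$ are distinct meromorphic functions which agree on $C$. The polar
divisor of $f_i$ is the leaf $\Gamma_i$, a disc crossing $C$ transversally at $p$.

Take coordinates $(s,t)$ centered at $p$, with $s=1/f_1$ and $C=\{t=0\}$. Then
$\Gamma_i$ is a graph $\{s=\gamma_i(t)\}$ with $\gamma_i(0)=0$. Since $1/f_i=s$
on $C$, we have
\begin{equation}\label{eq:local}
\frac1{f_i}=\big(s-\gamma_i(t)\big)\,w_i(s,t),\qquad w_i(0,0)=1,
\end{equation}
with $w_i$ holomorphic. Here $\gamma_1=0$ and $w_1=1$, and the choice of $p$ means that
\begin{equation}\label{eq:tangent}
\gamma_2'(0)=0.
\end{equation}

\subsection{The case of a common leaf}\label{sec:common}

The next statement is \cite[Proposition 1]{FS} and \cite[Theorem 5.3]{FL}. We use
the same map as these authors, up to a linear change of coordinates.

\begin{prop}\label{prop:common}
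If $\Gamma_i=\Gamma_j$ near $p$ for some $i\ne j$, then $(S,C)\simeq(\Pp^2,L)$.
\end{prop}

\begin{proof}
The function $g=f_j-f_i\not\equiv0$ vanishes on $C$, and has at most a simple
pole along $\Gamma_i$ and no other pole. Thus $\dv(g)+\Gamma_i=kC+D$, where $k\ge1$
and $D$ is effective and does not contain $C$. By (A), we get $1=k+D\cdot C$,
so $k=1$ and $D$ is disjoint from $C$. Therefore $(f_i,g)$ are local
coordinates at each point of $C\setminus\{p\}$, and $(1/f_i,g/f_i)$ are local
coordinates at $p$. In other words, the map $(1:f_i:g)$ to $\Pp^2$ is a local
biholomorphism at every point of $C$. It sends $C$ bijectively onto a line, and
we conclude by (B).
\end{proof}

\subsection{The vector field of two fibrations}\label{sec:field}

\begin{lemma}\label{lem:field}
There is a unique meromorphic vector field $v$ on $S$ such that
$v(f_1)=v(f_2)=1$. It satisfies $v(v(f_3))=0$. If moreover $\gamma_3'(0)=0$,
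then $v(f_3)=1$.
\end{lemma}

\begin{proof}
Blow up $p$. Denote by $E$ the exceptional divisor and by $\hat C$ the strict
transform of $C$, so that $\hat C\cdot\hat C=0$. Near the point $\hat C\cap E$ we
have coordinates $(s,\tau)$ with $t=s\tau$ and $E=\{s=0\}$. By \eqref{eq:local},
the quotient $f_1/f_i$ is holomorphic near this point, and
\begin{equation}\label{eq:onE}
\frac{f_1}{f_i}\Big|_E=1-\gamma_i'(0)\,\tau .
\end{equation}
Hence, near $\hat C$, each $f_i$ has a simple pole along $E$ and no other pole.
By \eqref{eq:tangent} and \eqref{eq:onE}, these poles cancel in $g=f_2-f_1$,
which is therefore holomorphic near $\hat C$.

Write $\dv(g)=k\hat C+D$ near $\hat C$, where $k\ge1$ and $D$ is effective and
does not contain $\hat C$. By (A) and $\hat C\cdot\hat C=0$, the divisor $D$ is
disjoint from $\hat C$. So $g$ is locally the $k$-th power of a reduced equation of
$\hat C$. These local roots form an unramified covering of $\hat C$, which is simply
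connected. Consequently $g=y^k$, where $y$ is a reduced equation of $\hat C$ on a whole
neighborhood of it. By (B), the map $(f_1,y)$ identifies a neighborhood $W$ of
$\hat C$ with $\Pp^1\times\Disc$, for a small disc $\Disc$. On each curve
$\Pp^1\times\{y\}$, the only pole of $f_3$ is a simple pole at $f_1=\infty$. Thus, on $W$,
\begin{equation}\label{eq:affine}
f_2=f_1+y^k,\qquad f_3=a(y)f_1+b(y),
\end{equation}
with $a,b$ holomorphic on $\Disc$.

In particular $df_1\wedge df_2\not\equiv0$, so the linear equations
$df_1(v)=df_2(v)=1$ define a unique meromorphic vector field $v$ on all of $S$.
By \eqref{eq:affine}, in the coordinates $(f_1,y)$ on $W\setminus E$ we have
$v=\partial/\partial f_1$, whence $v(f_3)=a(y)$ and $v(v(f_3))=0$. Moreover $a$ is the
restriction of $f_3/f_1$ to $E$, so \eqref{eq:onE} gives $a=1$ when
$\gamma_3'(0)=0$. These identities between meromorphic functions hold on the open
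subset $W\setminus E$ of $S$, and therefore on $S$.
\end{proof}

We can now evaluate $v(f_3)$ on the leaves $\Gamma_1$ and $\Gamma_2$, although
they lie outside $W\setminus E$. Denote by $\Gamma_i^*$ a sufficiently small
punctured neighborhood of $p$ in $\Gamma_i$.

\begin{lemma}\label{lem:leaf}
Assume that the germs $\Gamma_1,\Gamma_2,\Gamma_3$ at $p$ are distinct, and let
$\{i,j\}=\{1,2\}$. Then $v(f_3)$ is holomorphic at the points of $\Gamma_i^*$,
and is equal on $\Gamma_i^*$ to a constant $\alpha_i\ne0$. Moreover, $f_j/f_3$
tends to $1/\alpha_i$ as we approach $p$ along $\Gamma_i^*$.
\end{lemma}

\begin{proof}
The restrictions of $f_j$ and $f_3$ to $\Gamma_i$ are meromorphic functions with
a pole at $p$. So both are finite on $\Gamma_i^*$, and the first one has no
critical point there. Setting $h=1/f_i$, we see that $(h,f_j)$ are local
coordinates at each point of $\Gamma_i^*\subset\{h=0\}$. In these coordinates,
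$$v=-h^2\frac{\partial}{\partial h}+\frac{\partial}{\partial f_j}.$$
Thus $v$ is holomorphic at these points and tangent to $\Gamma_i^*$, where it
induces the derivation $d/df_j$. By Lemma \ref{lem:field}, we have
$d^2f_3/df_j^2=0$ on the connected curve $\Gamma_i^*$. Hence
$$v(f_3)=\alpha_i\quad\text{and}\quad f_3=\alpha_if_j+\beta_i
\qquad\text{on }\Gamma_i^*$$
for some constants $\alpha_i,\beta_i$. Since $f_3$ and $f_j$ tend to $\infty$ at
$p$, we get $\alpha_i\ne0$ and $f_j/f_3\to1/\alpha_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition \ref{prop:common}, it is enough to show that two of the germs
$\Gamma_1,\Gamma_2,\Gamma_3$ coincide. Suppose that they are distinct.
Substituting $s=0$, and then $s=\gamma_2(t)$, in \eqref{eq:local} gives
$$\frac{f_2}{f_3}\Big|_{\Gamma_1}=\frac{\gamma_3}{\gamma_2}\cdot\frac{w_3}{w_2}
\qquad\text{and}\qquad
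\frac{f_1}{f_3}\Big|_{\Gamma_2}=\Big(1-\frac{\gamma_3}{\gamma_2}\Big)\cdot w_3 .$$
Let $t\to0$. By Lemma \ref{lem:leaf}, the quotient $\gamma_3/\gamma_2$ tends to
$1/\alpha_1$, and $1-\gamma_3/\gamma_2$ tends to $1/\alpha_2$. Therefore
\begin{equation}\label{eq:sum}
\frac1{\alpha_1}+\frac1{\alpha_2}=1.
\end{equation}
On the other hand, since $\gamma_3/\gamma_2$ is bounded, \eqref{eq:tangent}
implies $\gamma_3'(0)=0$. Lemma \ref{lem:field} then gives $v(f_3)=1$ on $S$, so that
$\alpha_1=\alpha_2=1$. This contradicts \eqref{eq:sum}. \qed

\section{Concluding remarks}

The number three in Theorem \ref{thm:main} is optimal. Indeed, the double cover of
a neighborhood of the diagonal in $\Pp^1\times\Pp^1$, branched along the diagonal, is
a non linearizable $(+1)$-neighborhood with two transverse fibrations
\cite[Section 5.3]{FL}. In this example, any point of $C$ can serve as $p$, and in suitable
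coordinates
$$\frac1{f_1}=s,\qquad \frac1{f_2}=s-t^2,\qquad
f_2-f_1=\frac{\tau^2}{1-s\tau^2}.$$
So $k=2$ does occur in the proof of Lemma \ref{lem:field}. Extracting the root
$y$ is what lets us treat fibrations that are tangent all along $C$ together with
the other ones.

\end{document}
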